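\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof#1.}\ }
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1}:\ }
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\def\ZZ{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\LL{{\mathcal L}}
\def\e{\epsilon}
\def\nur{\nu_\rho}

\begin{document}

\title{Donsker--Varadhan formulas for asymmetric exclusion processes on $\ZZ^d$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a variational formula, valid at every density, for the exponential rate at which a stationary asymmetric exclusion process avoids an increasing local set. More generally, we treat the principal eigenvalue for any monotone local potential. In dimensions $d\ge2$, one minimizes the Donsker--Varadhan functional under a constraint on the density at infinity. In dimension one the density at infinity is free, and an explicit price for it has to be added to the functional. As a consequence, we identify the large deviation rates of occupation times. The results cover the nearest neighbor process with positive rates and nonzero drift in all dimensions, the totally asymmetric process for $d\ne2$, and all finite range kernels for $d\ge3$.
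\end{abstract}

{\em Running head}: Variational formulas for asymmetric exclusion.

\section{Introduction}

We consider the simple exclusion process $\{\eta_t,t\ge0\}$ on $\ZZ^d$. A site holds at most one particle. A particle at $x$ tries to jump to $y$ at rate $p(y-x)$, and stays where it is if $y$ is occupied. The Bernoulli product measures $\{\nur,\ 0<\rho<1\}$ are stationary, and they are reversible only if $p$ is symmetric.

The physical question is how long such a driven gas can keep a given spot from getting crowded. Let $\A$ be an increasing local event, for instance the presence of more than $k$ particles in a fixed box, and let $\tau$ be its hitting time. Asselah and Castell \cite{ac} showed that
\begin{equation}\label{rate}
\lambda(\rho)=-\lim_{t\to\infty}\frac1t\log P_{\nur}(\tau>t)
\end{equation}
exists and that, when positive, it is the rate of a quasi-stationary measure. They asked for a formula for $\lambda(\rho)$. For a finite chain, the answer of Donsker and Varadhan \cite{dv} is
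\begin{equation}\label{naive}
\inf\{I(\mu):\ \mu(\A)=0\},
\end{equation}
where $I$ is the rate function of the occupation measure. For a conservative system on $\ZZ^d$, (\ref{naive}) is zero, because the empty configuration is stationary. The density can only enter through the behavior of $\mu$ at infinity, and two questions arise.
\begin{itemize}
\item[(i)] Which measures may compete in (\ref{naive})?
\item[(ii)] Is $I(\mu)$ the whole price of such a measure?
\end{itemize}

For symmetric $p$, the number $\lambda(\rho)$ is the bottom of the spectrum of a self-adjoint operator \cite{ad}. The large deviations of occupation times were obtained in that case by Landim \cite{la} and by Chang, Landim and Lee \cite{cll}; see \cite{st} for recent work on symmetric zero range processes. With a drift, the closest result is due to Asselah \cite{as}, and we describe it briefly. For zero range processes, he shows that $\lambda(\rho)$ is the limit of the principal eigenvalues of boxes with reservoirs. For $d\ge3$ he derives a Donsker--Varadhan formula in which $\mu$ is absolutely continuous with respect to $\nur$. The proof rests on pointwise gradient bounds, available because a second class particle of a zero range process follows the path of a random walk. For exclusion, the velocity of a second class particle depends on the surrounding density and changes sign at $1/2$. We know of no earlier formula for exclusion with a drift, in any dimension.

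We answer (i) and (ii). For $d\ge2$, the price is $I(\mu)$, and $\mu$ is constrained only through its density at infinity. For $d=1$, any density $r$ is allowed far to the left or to the right, at explicit additional prices $\Psi_-(r)$ and $\Psi_+(r)$. These functions are relatives of the entropy production of Jensen and Varadhan \cite{va,qt}. They coincide with the boundary costs that Bodineau and Derrida \cite{bd} obtained for open systems, at the macroscopic level, as a large drift limit of the weakly asymmetric functional. Here they are derived from the microscopic dynamics.

The proofs start from the approximation by reservoirs of \cite{as}. We observe that resampling sites can only lower the survival probability. Hence a strategy for avoiding $\A$ may break the conservation law at negligible cost, provided it does so rarely. In $d\ge2$, we let a system of density $\rho$ copy the clocks of a denser one, and we show that its excess particles are annihilated before they reach the origin. In $d=1$, we connect the reservoirs to $\mu$ through stationary layers, some of which are run backward in time.

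Finally, we stress that monotonicity of the observable is used throughout, and that we do not address the existence of Yaglom limits.

\section{Notations and Results.}

Let $p$ be a probability on $\ZZ^d\setminus\{0\}$ whose support is finite and generates the group $\ZZ^d$. Its drift is $v=\sum_z zp(z)$. A bond is a pair $b=(x,y)$ with $p_b:=p(y-x)>0$. The map $\sigma_b$ moves a particle from $x$ to $y$ when this is possible, and does nothing otherwise. With $\nabla_bg=g\circ\sigma_b-g$, the generator is $\LL=\sum_bp_b\nabla_b$. We realize the process by applying $\sigma_b$ at the rings of a Poisson clock of rate $p_b$. Using the same clocks for two configurations gives the basic coupling, which preserves the order. The time reversal under $\nur$ is the exclusion process with kernel $p(-\,\cdot)$. We write $\prec$ for stochastic domination.

A {\em potential} is an increasing local function $V$ with values in $[0,\infty]$, finite on the empty configuration. We set
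\[
Z(t)=E_{\nur}\Big[\exp\Big(-\int_0^tV(\eta_s)ds\Big)\Big].
\]
The choice $V=\infty\cdot1_\A$ gives $Z(t)=P_{\nur}(\tau>t)$. Given $\eta_s$, the past and the future are independent, and both are stochastically increasing in $\eta_s$. By FKG's inequality, a decreasing functional of the past and one of the future are thus positively correlated. As in \cite{ac}, it follows that $Z(t+s)\ge Z(t)Z(s)$, so that
\begin{equation}\label{deflam}
\lambda(\rho)=\lambda(\rho,V):=-\lim_{t\to\infty}\frac1t\log Z(t)=\inf_{t>0}\Big(-\frac1t\log Z(t)\Big).
\end{equation}
This function of $\rho$ is nondecreasing and upper semicontinuous, hence right continuous.

Let $\Pi_F$ be the operator that integrates the variables in $F$ with respect to $\nur$. The {\em open system} on a finite set $\Lambda$ containing the support of $V$ has generator $\LL_\Lambda=\Pi_{\Lambda^c}\LL$. A bond $b$ entering $\Lambda$ becomes a reservoir clock that fills its endpoint at rate $\rho p_b$. A bond leaving $\Lambda$ becomes one that empties its origin at rate $(1-\rho)p_b$. We keep the notations $b,p_b,\sigma_b$ for all the clocks of the open system, their rates and their actions. Let $\lambda_\Lambda$ be the corresponding rate (\ref{deflam}). The first assertion below is the analogue of a lemma of \cite{as}.

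\begin{lemma}\label{open}
We have $\lambda_\Lambda\ge\lambda(\rho)$, and $\lambda_\Lambda\to\lambda(\rho)$ as $\Lambda\uparrow\ZZ^d$. Moreover, given $\lambda'<\lambda(\rho)$, finitely many $F_i\subset\Lambda$ and $\delta_i\ge0$, there is a function $h\ge0$ on $\{0,1\}^\Lambda$ such that on $\{V<\infty\}$
\begin{equation}\label{super}
h>0\quad\text{and}\quad\Big(\LL_\Lambda+\sum_i\delta_i(\Pi_{F_i}-1)-V\Big)h\le-\lambda'h.
\end{equation}
\end{lemma}

The Donsker--Varadhan functional of a probability $\mu$ on $\{0,1\}^{\ZZ^d}$ is
\[
I(\mu)=\sup_{g\ {\rm local}}\ -\int e^{-g}\LL e^g\,d\mu .
\]

We begin with $d=1$, where we take $p(1)=p$, $p(-1)=q=1-p$ and $\gamma:=p-q>0$. The flux is $f(r)=\gamma r(1-r)$. For $r\in[0,1]$, define
\begin{equation}\label{psi}
\Psi_\mp(r)=\int_{r\wedge\rho}^{r\vee\rho}\Big[\pm\,{\rm sign}(\rho-r)\big(f(s)-f(r)\big)\Big]_+\frac{ds}{s(1-s)}.
\end{equation}
These functions are continuous. Let $u_x=u^k_x$ be the density of particles in $[x-k,x+k]$, and set
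\[
\Psi(\mu)=\limsup_{k\to\infty}\ \limsup_{n\to\infty}\ \frac1n\sum_{x=1}^n\int\big(\Psi_-(u_{-x})+\Psi_+(u_x)\big)d\mu .
\]
If $\mu$ has density $r$ at $-\infty$ and $r'$ at $+\infty$, this is just $\Psi_-(r)+\Psi_+(r')$.

\begin{theorem}\label{one}
For the nearest neighbor process on $\ZZ$ with $p>q\ge0$, any $\rho\in(0,1)$ and any potential $V$,
\[
\lambda(\rho,V)=\inf_\mu\Big\{\int Vd\mu+I(\mu)+\Psi(\mu)\Big\}.
\]
The infimum is unchanged if it is restricted to $\mu\prec\nur$.
\end{theorem}

For $d\ge2$, let $B_n=[-n,n]^d$. Let $L_n$ be the smallest power of $2$ exceeding $(\log n)^{2/5}$ if $d\ge3$, and $(\log n)^{9/10}$ if $d=2$. An {\em $n$-cube} is a dyadic cube of side $L_n$ that meets $B_n$. We write $\mu\in\D_\rho$ if, for each $\e>0$, the $\mu$-probability that all $n$-cubes have density within $\e$ of $\rho$ tends to 1. We write $\mu\in\D^+_\rho$ if, for some $r>\rho$, the probability that they all have density at least $r$ tends to 1.

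\begin{theorem}\label{high}
Assume either that $d\ge3$, or that $d=2$, $v\ne0$ and the support of $p$ is symmetric. Then, for any $\rho\in(0,1)$ and any potential $V$,
\[
\lambda(\rho,V)=\inf_{\mu\in\D^+_\rho}\Big\{\int Vd\mu+I(\mu)\Big\}.
\]
The infimum over $\D_\rho$ lies between $\lambda(\rho-,V)$ and $\lambda(\rho,V)$. Thus it also equals $\lambda(\rho,V)$, except possibly for countably many $\rho$.
\end{theorem}

Set $I_\rho=I+\Psi$ in the first case. In the second, set $I_\rho=I$ on $\D_\rho^+$ and $I_\rho=\infty$ elsewhere.

\begin{corollary}\label{ld}
Under the hypotheses of either theorem, for a finite potential $V$ and $a>\min V$,
\[
\lim_{t\to\infty}\frac1t\log P_{\nur}\Big(\int_0^tV(\eta_s)ds\le at\Big)=-\inf\Big\{I_\rho(\mu):\ \int Vd\mu\le a\Big\}.
\]
\end{corollary}

The case $V=\eta(0)$ is the occupation time of a site. Upper tails follow by exchanging particles and holes.

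Lemma~\ref{open} is proved in section~\ref{controls}, Theorem~\ref{high} in section~\ref{sechigh}, and Theorem~\ref{one} and the corollary in section~\ref{secone}. Section~\ref{example} contains an explicit computation.

\section{Reservoirs and controls.}\label{controls}

\pf{ of Lemma~\ref{open}}
Let $P^V_t$ be the Feynman--Kac semigroup on $L^2(\nur)$. The operators $P^V_t$, their adjoints and the $\Pi_F$ all preserve the cone of nonnegative decreasing functions. For $\varphi,\psi$ in this cone, FKG's inequality in the variables of $F$ gives
\[
\langle\varphi,\Pi_F\psi\rangle\le\langle\varphi,\psi\rangle .
\]
Hence, if $T$ is a product of operators $P^V_s$ and $\Pi_F$, deleting one factor $\Pi_F$ can only increase $\langle1,T1\rangle$. On functions of $\eta|_\Lambda$ that vanish where $V=\infty$, the semigroup $T_t$ generated by the operator in (\ref{super}) is the limit of
\[
\Big(\Pi_{\Lambda^c}P^V_{t/n}\prod_i\big(1-\tfrac{\delta_it}n+\tfrac{\delta_it}n\Pi_{F_i}\big)\Big)^n .
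\]
Expanding the product, we get $\langle1,T_t1_{\{V<\infty\}}\rangle\le Z(t)\le e^{-\lambda(\rho)t}$. Therefore $\lambda_\Lambda\ge\lambda(\rho)$, and $h=\int_0^\infty e^{\lambda't}T_t1_{\{V<\infty\}}dt$ satisfies (\ref{super}). Conversely, (\ref{deflam}) holds for the open system, so $\lambda_\Lambda\le-\frac1t\log Z_\Lambda(t)$. For fixed $t$, $Z_\Lambda(t)\to Z(t)$. This concludes the proof.
\qed

A {\em control} on $\Lambda$ is a stationary Markov jump process $\zeta_t$ with finitely many states, together with a map $\zeta\mapsto\eta(\zeta)\in\{0,1\}^\Lambda$. Jumps from a state to itself are allowed, and a jump may be marked by one clock $b$ of the open system. A jump marked $b$ changes $\eta$ into $\sigma_b\eta$, and an unmarked jump leaves $\eta$ unchanged. We allow exceptions to this rule, called {\em repairs in $F$}. Such a jump changes $\eta$ arbitrarily inside $F$, and is either unmarked or marked by a bond contained in $F$.

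Let $\alpha_b(\zeta)$ be the total rate of jumps marked $b$, and $\beta(\zeta)$ that of repairs in $F$. With $E$ the stationary expectation, set
\[
\omega(\alpha|p)=\alpha\log\frac\alpha p-\alpha+p,\qquad\omega_b=\omega(\alpha_b|p_b),\qquad\C=\sum_bE\omega_b .
\]
We call $E\omega_b$ the cost of $b$, and $\C$ the cost of the control. We shall use
\begin{equation}\label{young}
\alpha_bs\le\omega_b+p_b(e^s-1)\qquad(s\in\mathbb R),
\end{equation}
\begin{equation}\label{elem}
\alpha_b\log(e+\alpha_b)\le C(1+\omega_b),\quad\alpha_b\ge\tfrac12p_b-C\omega_b,\quad|\alpha_b-p_b|\le C(\sqrt{\omega_b}+\omega_b).
\end{equation}
Let $\phi$ be the density of $\eta$ with respect to $\nur$. We extend $\eta$ outside $\Lambda$ by independent variables of law $\nur$. For $Q\subset\ZZ^d$, let
\[
D_Q=\sum_{x,y\in Q,\ |x-y|=1}\int\big(\sqrt{\phi(\eta^{xy})}-\sqrt{\phi(\eta)}\big)^2d\nur,
\]
where $\eta^{xy}$ is $\eta$ with $x$ and $y$ exchanged.

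\begin{lemma}\label{repair}
Consider a control with repairs in finitely many sets $F_i$, at rates $\beta_i$, and let $s_i=E[\beta_i\log(e+\beta_i)]$. With constants $C_i$ depending only on $p,\rho$ and $|F_i|$,
\begin{equation}\label{main}
\lambda(\rho)\le EV+\C+\sum_iC_i(\sqrt{s_i}+s_i),\qquad D_{\ZZ^d}\le C\,\C+\sum_iC_i(1+s_i).
\end{equation}
Also, there is a control without repairs such that $EV+\C=\lambda_\Lambda$.
\end{lemma}

\pf{}
We treat one set $F$, since the errors simply add up. Let $h\ge0$ be positive on the support of $\phi$. By stationarity, the mean rate of change of $\log h(\eta)$ is zero. Let $\beta_b$ be the rate of repairs marked $b$. To the regular jumps we apply (\ref{young}) with the rate $\alpha_b-\beta_b$, and we note that
\[
\omega(\alpha_b-\beta_b|p_b)\le\omega_b+\int_0^{\beta_b}\log_+(p_b/s)\,ds\le\omega_b+2\sqrt{p_b\beta_b}.
\]
After a repair, the value of $h$ is at most $C\,\Pi_Fh(\eta)$. Since $\beta\log y\le\beta\log(\beta/\delta)+\delta y$, we obtain for any $\delta>0$
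\begin{equation}\label{test}
-E\Big[\frac{\LL_\Lambda h}h\Big]\le\C+E\Big[C\sqrt\beta+\beta\log\frac{C\beta}\delta+\delta\,\frac{\Pi_Fh}h\Big].
\end{equation}
Taking $\delta=s$ and $h$ from (\ref{super}) gives the first inequality. For the second, take $\delta=1$ and $h=\sqrt\phi$. Then $E[\Pi_Fh/h]\le1$, and the left side of (\ref{test}) is $\langle\sqrt\phi,-\LL\sqrt\phi\rangle$. This is at least $cD_{\ZZ^d}$, because a nearest neighbor exchange is a product of boundedly many exchanges along bonds.

Finally, choose a communicating class in $\{V<\infty\}$ on which the Perron--Frobenius eigenvalue of $\LL_\Lambda-V$ is $-\lambda_\Lambda$. Let $h$ be the eigenvector, extended by 0. The rates $\alpha_b=p_b\,h\circ\sigma_b/h$ give equality in (\ref{young}), whence $EV+\C=\lambda_\Lambda$.
\qed

Inequality (\ref{young}) also shows the following. If $\mu$ is the limit of the laws of controls without repairs on $\Lambda\uparrow\ZZ^d$, and if the cost of each bond $b$ has upper limit at most $\e_b$, then
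\begin{equation}\label{lsc}
I(\mu)\le\sum_b\e_b .
\end{equation}
The converse is a standard duality.

\begin{lemma}\label{flow}
If $I(\mu)<\infty$, there are $\alpha_b\ge0$ in $L^1(\mu)$ such that $\sum_b\int\omega(\alpha_b|p_b)d\mu\le I(\mu)$, and $\sum_b\int\alpha_b\nabla_b\varphi\,d\mu=0$ for every local $\varphi$.
\end{lemma}

\pf{}
Let $g$ maximize $-\int e^{-g}\LL e^gd\mu-\delta|g|^2$ over the Euclidean space of functions on $\{0,1\}^\Lambda$, and put $\alpha_b=p_be^{\nabla_bg}$. Then $\delta|g|^2\le I(\mu)$, and $\sum_b\int\alpha_b\nabla_b\varphi\,d\mu=-2\delta\,g\cdot\varphi$ for $\varphi$ in that space. The choice $\varphi=g$ gives $\sum_b\int\omega(\alpha_b|p_b)d\mu\le I(\mu)$. The $\alpha_b$ are thus uniformly integrable. We take weak limits in $L^1(\mu)$, as $\delta\to0$ and then $\Lambda\uparrow\ZZ^d$.
\qed

Given $\Lambda$, let $\xi\in\{0,1\}^\Lambda$ jump to $\xi'$ through the bond $b$ at rate
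\[
\mu\big(\alpha_b1\{(\sigma_b\eta)|_\Lambda=\xi'\}\ \big|\ \eta|_\Lambda=\xi\big).
\]
We call this chain the {\em projection of $\mu$}. The marginal of $\mu$ is stationary for it. By Jensen's inequality, the cost of $b$ is at most $\int\omega(\alpha_b|p_b)d\mu$.

\section{Dimensions two and higher.}\label{sechigh}

For $d\ge3$, let $\Lambda_M=B_M$. For $d=2$, let $e=v/|v|$ and $\Lambda_M=\{x:|x\cdot e|\le M^3,\ |x\cdot e^\perp|\le M\}$. We first show that a bounded cost cannot alter the density on a large scale.

\begin{lemma}\label{drop}
Under the hypotheses of Theorem~\ref{high}, consider controls on $\Lambda_M$ with repairs in a fixed set, such that $\C$ and $E[\beta\log(e+\beta)]$ are bounded in $M$. Then, for any $\delta>0$,
\[
\lim_{n\to\infty}\limsup_{M\to\infty}P\big(\text{the density of some $n$-cube is not within $\delta$ of $\rho$}\big)=0.
\]
\end{lemma}

\pf{}
By Lemma~\ref{repair}, $D_{\ZZ^d}\le C$. The logarithmic Sobolev inequality \cite{yau} bounds by $C\ell^2D_Q$ the mean entropy of $\eta$ in a cube $Q$ of side $\ell$, relative to the uniform law $\nu_{Q,j}$ with the same number $j$ of particles. Hence, for a function $X$ of $\eta|_Q$,
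\begin{equation}\label{lsi}
EX\le C\ell^2D_Q+\max_j\log\int e^Xd\nu_{Q,j}.
\end{equation}
For $\ell\ge L_n$ a power of 2, put $\e=(\log\ell)^{-2}$. Let $\mathcal E_\ell$ be the event that two dyadic cubes of side $\ell$, with the same parent meeting $B_n$, have densities differing by more than $7\e$. The sum of the numbers $\e$ over $\ell\ge L_n$ tends to 0.

\step{1} Let $d\ge3$. For a given parent $Q$, this event has $\nu_{Q,j}$-probability at most $Ce^{-2c\e^2\ell^d}$. We apply (\ref{lsi}) to its indicator multiplied by $c\e^2\ell^d$, and sum over $Q$:
\[
P(\mathcal E_\ell)\le C\e^{-2}\ell^{2-d}+Cn^de^{-c\e^2\ell^d}.
\]
Thus $\sum_{\ell\ge L_n}P(\mathcal E_\ell)\to0$. The densities of the ancestors of a cube tend to $\rho$ almost surely, and the lemma follows.

\step{2} From now on $d=2$. We fix $\ell\le M/100$, with $M$ large compared to $n$, and set $w=\ell^{0.97}$ and $R=\ell^{1.01}$. The symbol $\lesssim$ hides constants and powers of $\log\ell$. All integrals in $x$ range over discs of radius $O(n+\ell^2)$.

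Let $k$ be a smooth compactly supported probability density on $\mathbb R^2$, and $k_w=w^{-2}k(\cdot/w)$. Define
\[
u(x)=\sum_yk_w(x-y)\eta(y),
\]
\[
Y(x)=\sum_zzp(z)\Big(\sum_yk_w(x-y)\eta(y)\big(1-\eta(y+z)\big)-u(x)\big(1-u(x)\big)\Big).
\]
With $f(u)=|v|u(1-u)$, Taylor's formula gives
\begin{equation}\label{burgers}
\LL u=-\partial_ef(u)-{\rm div}\,Y+O(w^{-2}).
\end{equation}
Let $G=|Y|+w|\nabla u|$ and $G^\sharp=G1_{\{G>w^{-1/10}\}}$. The variable $G(x)$ depends on a cube of side $O(w)$. Under any Bernoulli measure, $P(G(x)>s)\le Ce^{-cw^2s^2}$ by the bounded differences inequality. Passing to $\nu_{Q,j}$ costs a factor at most $Cw^2$. We apply (\ref{lsi}) to a small multiple of $w^2G^\sharp(x)^2$ and integrate in $x$. Since $w^{9/5}\gg\log n+\log\ell$, this yields
\begin{equation}\label{G}
E\int(G^\sharp)^2dx\lesssim w^2 .
\end{equation}
Now $Rw^{-11/10}\ll\e$. Integrating $\nabla u$ along segments, we deduce that for $|y|\le R$
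\begin{equation}\label{incr}
E\,\big|\{x:|u(x)-u(x+y)|>\e/2\}\big|\lesssim|y|^2 .
\end{equation}

\step{3} We improve (\ref{incr}) in the direction of the drift, by an interaction functional in the spirit of Varadhan's lemma for conservation laws (see \cite{gp}). Let $U$ be the disc of radius $2n+4\ell$. Call $x$ {\em irregular} if $|u(x)-u(x+se)|>2\e$ for more than a quarter of the $s\in[0,R]$. We claim that
\begin{equation}\label{irr}
E\,|\{x\in U:\ x\text{ irregular}\}|\lesssim\ell^{1.99}.
\end{equation}
Choose a cutoff $0\le\chi\le1$, equal to 1 on $U$, with $|\nabla\chi|\le C/\ell$ and $|\partial_e\chi|\le C/\ell^2$, and supported well inside $\Lambda_M$. Write $a=u(x)$, $a'=u(x+se)$ and $\Theta(r)=(r-\e)_+^3$. Set
\[
\Phi=\int\!\!\int_0^R\chi(x)\Big(1-\frac sR\Big)\Theta(a-a')\,ds\,dx,
\]
\[
Q_1=\int_{a'}^af'(r)\Theta'(r-a')dr,\qquad Q_2=\int_{a'}^af'(r)\Theta'(a-r)dr .
\]
The first term of (\ref{burgers}) contributes $-\partial_eQ_1+\partial_s(Q_1-Q_2)$ to $\LL\Theta(a-a')$. Moreover
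\[
Q_2-Q_1=2|v|\int_0^{a-a'}\big(2r-(a-a')\big)\Theta'(r)dr
\]
is nonnegative, vanishes at $s=0$, and exceeds $c\e^4$ when $a-a'>2\e$. We integrate by parts and use that the mean rate of change of $\Phi$ is zero. Then $R^{-1}E\iint\chi\,(Q_2-Q_1)$ is bounded by the following errors. Here $S=\{(x,s):|a-a'|>\e/2\}$, and $E|S|\lesssim R^3$ by (\ref{incr}).
\begin{itemize}
\item The term in $\partial_e\chi$, the remainder in (\ref{burgers}), and the second order terms in the jumps of $u$ give $\lesssim R^3w^{-2}$.
\item The term ${\rm div}\,Y$ gives at most $CE\iint_S\big(\ell^{-1}\tilde G+w^{-1}\tilde G^2\big)$, with $\tilde G=G(x)+G(x+se)$. By (\ref{G}), $E\iint_S\tilde G^2\lesssim R^3w^{-1/5}+Rw^2\lesssim Rw^2$. So this error is $\lesssim R^2w/\ell+Rw$.
\item We have $|\nabla_b\Phi|\le CR/w$ and $\sum_b|\nabla_b\Phi|\le C|S|/w$. By (\ref{elem}) and the Cauchy--Schwarz inequality, replacing $\alpha_b$ by $p_b$ gives $\lesssim R^2/w$.
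\item The repairs give $O(R)$.
\end{itemize}
Each error is $\lesssim\ell^{1.99}$. The same computation applies to $\Theta(a'-a)$, with the opposite sign for the main term, and (\ref{irr}) follows.

\step{4} Suppose that cubes $Q$ and $Q+y$ of side $\ell$, with $|y|\le C\ell$, have densities differing by more than $7\e$. Then $|u(x)-u(x+y)|>5\e$ on a subset of $Q$ of area $c\e\ell^2$. Unless the irregular points in these two cubes cover a quarter of that area, both $x$ and $x+y$ are regular on half of the subset. For such $x$, we have $|u(x+se)-u(x+y+se)|>\e$ for half of the $s\in[0,R]$. The set in (\ref{incr}) then has area at least $c\e\ell R$. By Markov's inequality, (\ref{incr}) and (\ref{irr}),
\[
P(\mathcal E_\ell)\lesssim\ell^{-0.01}+\ell/R\lesssim\ell^{-0.01}.
\]
At the largest scale $\ell\le M/100$, the same argument compares the cubes meeting $B_n$ with their translates by a lattice vector close to $3Me^\perp$. These translates lie outside $\Lambda_M$. With probability tending to 1 they have density close to $\rho$ and no irregular point. Summing over the scales concludes the proof.
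\qed

\pf{ of Theorem~\ref{high}}
Let $\mu$ be a limit point of the laws of the optimal controls of Lemma~\ref{repair} on $\Lambda_M$. Then $\mu\in\D_\rho$ by Lemma~\ref{drop}, and $\int Vd\mu+I(\mu)\le\lambda(\rho)$ by (\ref{lsc}) and Lemma~\ref{open}. Now $\D_{\rho'}\subset\D^+_\rho$ for $\rho'>\rho$, and $\lambda$ is right continuous. So both assertions follow once we show that
\begin{equation}\label{goal}
\lambda(\rho)\le\int Vd\mu+I(\mu)\qquad\text{for all }\mu\in\D_\rho^+ .
\end{equation}

\step{1} We may assume that the right side is finite. Let $\xi$ be the projection of $\mu$ on $\Lambda_M$. We build a second configuration $\eta$. A bond contained in $\Lambda_M$ rings for $\eta$ when it rings for $\xi$. The reservoir clocks of $\eta$ ring independently at their nominal rates. A site is {\em bad} if $\eta(x)>\xi(x)$, and {\em good} if $\eta(x)<\xi(x)$. Whenever a ring would produce a bad site in the support of $V$, we remove the $\eta$-particle there. This is a repair in a fixed set $F$.

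Take a stationary version of $(\xi,\eta)$ in which $\xi$ has law $\mu$ and the support of $V$ has no bad site. It is a control with $EV\le\int Vd\mu$ and $\C\le I(\mu)$. The repair rate $\beta$ is bounded by a conditional expectation of $\sum_{b\subset F}\alpha_b$, with the $\alpha_b$ of Lemma~\ref{flow}. So $\beta\log(e+\beta)$ is uniformly integrable in $M$. By Lemma~\ref{repair}, it suffices to prove that $\beta\to0$ in probability as $M\to\infty$.

\step{2} Fix $n$ large and take $M$ much larger. Set
\[
r=\sqrt n,\qquad\chi(x)=e^{-|x|/r},\qquad N=\sum_{x\ {\rm bad}}\chi(x),\qquad w=\frac r{r+N}.
\]
A ring of an inner bond can move a bad site, or annihilate it with a good one, but it cannot create one. Let $\mathcal K$ be the sum of $\alpha_b\chi(x)$ over the bonds $b=(x,y)$ whose ring would cause an annihilation. By (\ref{elem}), the jumps that increase $N$ do so at total speed at most $C(N+\Omega)/r$. Here $\Omega$ is $\sum_b\omega_b$ plus a negligible boundary term, so that $E\Omega\le C$. Stationarity of $\log(r+N)$ and concavity of the logarithm give
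\begin{equation}\label{lyap}
E[w(\beta+\mathcal K)]\le CE[1-w]+C/r .
\end{equation}
It remains to show that $\lim_n\limsup_ME[1-w]=0$.

\step{3} Write $L=L_n$, and let $\mathcal G$ be the event that every $n$-cube contains a good site. By Lemma~\ref{drop} and since $\mu\in\D^+_\rho$, its probability tends to 1. We claim that on $\mathcal G$, for each bad $x\in B_{n/2}$, some sequence of at most $m$ rings in the ball $B(x,C_0L)$ ends with an annihilation. Here $m=CL$ if $d=2$, and $m=CL^2$ if $d\ge3$. In both cases $m\log L=o(\log n)$.

If the support of $p$ is symmetric, take a shortest path from $x$ to a good site, and the last bad site on it. One of the two clocks joining this site to the next moves it forward or annihilates it. In general, the sums of at most $CL$ elements of the support of $p$ cover a cube of side $2L$. So there is a self-avoiding directed path of length at most $CL$ from $x$ to a good site. Order the states of a site as: empty, discrepant, doubly occupied. A ring along the path exchanges two consecutive states that are in decreasing order. After at most $CL^2$ such rings the path is sorted. Then a good and a bad site are adjacent, and one more ring annihilates them.

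\step{4} Let $U_j(x)$ be the event that some sequence of at most $j$ rings in $B(x,C_0L)$ ends with an annihilation. Let $W_j=\sum\chi(x)1_{U_j(x)}$, the sum being over the $x\in B_{n/2}$ whose ball does not meet $F$. We have $wW_j\le CL^dwN\le CL^dr$. By (\ref{elem}) and (\ref{lyap}), $E[wW_1]\le CL^d$.

We now use the stationarity of $wW_j$, noting that a jump changes $w$ by a factor between $1/2$ and $2$. On $U_{j+1}(x)\setminus U_j(x)$, some ring leads into $U_j(x)$. By (\ref{elem}), the mean gain is thus at least $cE[w(W_{j+1}-W_j)]-CL^d$. The mean loss due to leaving the sets $U_j(x)$ is at most $CL^d(E[wW_j]+1)$. The mean loss due to the decrease of $w$ is at most $CE[wW_j(1+\Omega)]/r\le CL^d$. Therefore
\[
E[wW_{j+1}]\le CL^d\big(E[wW_j]+1\big),\qquad E[wW_m]\le(CL^d)^m=r^{o(1)}.
\]
On $\mathcal G$ we have $N\le W_m+CL^d$. Since $wN=r(1-w)$, we get
\[
E[1-w]\le P(\mathcal G^c)+r^{-1+o(1)}.
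\]
This proves (\ref{goal}).
\qed

\section{Dimension one.}\label{secone}

Let $\theta(r)=\log\frac r{1-r}$. The flux of the entropy relative to $\nu_c$ is
\[
\Gamma(r,c)=\int_r^c\big(f(s)-f(r)\big)\theta'(s)ds=\gamma(c-r)-f(r)\big(\theta(c)-\theta(r)\big).
\]
Note that $\partial_r\Gamma(r,c)=f'(r)(\theta(r)-\theta(c))$. For $r\le\rho$, (\ref{psi}) reads
\begin{equation}\label{psi2}
\Psi_-(r)=\Gamma(r,c),\qquad\Psi_+(r)=-\Gamma(c,\rho),\qquad c=\rho\wedge\big(r\vee(1-r)\big).
\end{equation}
The map $\eta(x)\mapsto1-\eta(-x)$ preserves the dynamics. It exchanges $\Psi_-$ and $\Psi_+$, and the cases $r\le\rho$ and $r\ge\rho$. In this section the two reservoirs of an interval may have different densities. We use three known facts.
\begin{itemize}
\item[(F1)] A translation invariant stationary measure on $\ZZ$ is a mixture of the $\nu_r$. A translation invariant stationary measure of the basic coupling is carried by ordered pairs \cite[Ch.~VIII]{lig}.
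\item[(F2)] For the open system on $[1,N]$ with densities $a$ on the left and $a'$ on the right, the stationary current tends to $\min_{[a,a']}f$ if $a\le a'$, and to $\max_{[a',a]}f$ if $a\ge a'$. If $(a,a')=(1,0)$, the stationary law seen from $N/2$ tends to $\nu_{1/2}$ \cite{lig75}.
\item[(F3)] Let $H(x,t)$ be the height function: $H(x-1,t)-H(x,t)=\eta_t(x)$, and $H(x,\cdot)$ counts the net jumps from $x$ to $x+1$. On the Euler scale, $H$ evolves by the Hopf--Lax semigroup \cite{re}
\[
S_tH(x)=\min_{|z|\le\gamma}\{H(x-zt)+tf^*(z)\},\qquad f^*(z)=\max_{0\le r\le1}(f(r)-zr).
\]
The convergence in probability is uniform in the initial condition, since the basic coupling preserves the order of heights and Lipschitz profiles form a compact set.
\end{itemize}

The {\em forward layer} $(a,a')$, for $a,a'\in(0,1)$, is the stationary system of (F2). It is a control of cost 0. The {\em backward layer} $(a,a')$ is the time reversal of the stationary system with the same densities and with $p$ and $q$ exchanged. We view it as a control for the original rates, in which the clocks that would have no effect ring at their nominal rates. Its current $J_N$ is given by (F2) with $a$ and $a'$ exchanged. An end of a layer is {\em transparent} if $J_N$ tends to the value of $f$ at the density of that end.

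\begin{lemma}\label{layer}
The backward layer has cost $\gamma(a-a')-J_N(\theta(a)-\theta(a'))$. Seen from a transparent end, a layer converges to the Bernoulli measure with the density of that end.
\end{lemma}

\pf{}
Let $\pi$ be the stationary law. An effective jump $b$ has rate $\alpha_b=p^*_b\,\pi\circ\sigma_b/\pi$, where $p_b^*$ is the rate of the opposite jump when $p$ and $q$ are exchanged. The terms $\nabla_b\log\pi$ in $\sum_bE[\alpha_b\log(\alpha_b/p_b)]$ cancel by stationarity. We have $p_b^*=p_b$ in the bulk, and the reservoirs give $-J_N(\theta(a)-\theta(a'))$. Finally, $\sum_bE[p_b-\alpha_b]$ is the mean difference between the total jump rates of the two systems. This difference is
\[
\gamma(a-\eta(1))+\gamma(\eta(1)-\eta(N))+\gamma(\eta(N)-a')=\gamma(a-a').
\]

For the second assertion, by symmetry it is enough to treat the left end of a forward layer. Couple it monotonically with the layer $(a,a)$, whose law is $\nu_a$. Discrepancies disappear at the left end at rate $|J_N-f(a)|\to0$. If there is one in $[1,k]$, then one disappears there within unit time with probability at least $c_k>0$. So $[1,k]$ contains none with probability tending to 1.
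\qed

\pf{ of Theorem~\ref{one}, upper bound}
Fix $\mu$ with $\int Vd\mu+I(\mu)<\infty$. We build a control by connecting $\mu$ to reservoirs of density $\rho$.

\step{1} To each $r\in(0,1)$ we attach two left layers and two right layers. For $r\le\rho$ and $c$ as in (\ref{psi2}), they are, from left to right,
\[
\begin{array}{lll}
&\text{left}&\text{right}\\
c<\rho:\ &\text{forward }(\rho,c),\ \text{backward }(c,r)\quad&\text{forward }(r,c),\ \text{backward }(c,\rho)\\
c=\rho:\ &\text{backward }(\rho,r),\ \text{forward }(r,r)&\text{forward }(r,r),\ \text{forward }(r,\rho).
\end{array}
\]
For $r>\rho$ we use the symmetry. By (F2), all these layers have limiting current $f(r)$. So all ends are transparent, except perhaps the two outermost ones, which have density $\rho$. By Lemma~\ref{layer}, the costs of the left pair and of the right pair tend to $\Psi_-(r)$ and $\Psi_+(r)$.

\step{2} The construction has six parameters. Limits are taken, along subsequences when needed, in the order
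\begin{equation}\label{order}
R\to\infty,\quad k\to\infty,\quad\kappa\to0,\quad N\to\infty,\quad n\to\infty,\quad\delta\to0 .
\end{equation}
Fix a finite $\delta$-dense set of {\em labels} in $(0,1)$. Near each end other than the outermost ones, we choose a window of $n$ sites, at a distance from that end which is the same for all layers and labels. The total costs are bounded. By the pigeonhole principle and Lemma~\ref{layer}, we can choose this distance so that, as $N\to\infty$, the cost in each window tends to 0 and its law tends to the Bernoulli measure of that end.

Let $\xi$ be the projection of $\mu$ on $[-2R,2R]$. Given $x\in[1,R]$, take windows of $n$ sites of $\xi$ at $-x$ and at $x$. At the rings of an independent clock of rate $\kappa$, we set the left and right labels to be those nearest to $u_{-x}(\xi)$ and $u_x(\xi)$. At the same instant we draw the four corresponding layers afresh from their stationary laws. Given the labels, each layer then has its stationary law.

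We have five chains in a row. For two consecutive ones, we superpose the facing windows. Corresponding clocks in them, with rates $\alpha$ and $\alpha'$, ring together at rate $\alpha\wedge\alpha'$. We also choose a {\em cut} between two neighboring sites of each window. The configuration $\eta$ is read from the left chain on the left of a cut, and from the right chain on its right. Each clock of $\eta$ is taken from the chain that is read there, and from the left chain at a cut. A stationary version is a control on a fixed interval, with reservoirs of density $\rho$. There are two kinds of repairs.
\begin{itemize}
\item The renewals of the layers. They have rate $\kappa$ and concern at most $4N$ sites, so their contribution to (\ref{main}) vanishes as $\kappa\to0$.
\item The rings across a cut, when only one chain rings or when the two chains differ at one of the two adjacent sites. These are repairs in a set of two sites.
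\end{itemize}

\step{3} We average (\ref{main}) over $x\in[\sqrt R,R]$ and over the positions of the cuts. The averages of $EV+\C$ have upper limit at most $\int Vd\mu+I(\mu)+\Psi(\mu)$. The cost in the windows tends to 0. By (\ref{elem}), it only remains to show that two superposed chains differ at a site adjacent to the cut with vanishing probability.

After the first four limits in (\ref{order}), and given the labels, the joint law in a window satisfies the stationarity equation of the basic coupling, for test functions supported in its interior. Seen from a uniform site as $n\to\infty$, it becomes translation invariant. By (F1) the two configurations are ordered. So the probability of a difference is the mean absolute difference of their densities.

For two layers, these densities are equal. For a layer and $\xi$, we claim that they differ by at most $\delta$. Indeed, by Lemma~\ref{flow} and (F1), the Ces\`aro limit points of the translates of $\mu$ are mixtures of Bernoulli measures. So the density of $\xi$ in the window is within $O(n^{-1/2})$ of $u_{\pm x}(\xi)$ in mean. Moreover, the mean change of $u_{\pm x}(\xi)$ since the last renewal is $O(1/(k\kappa))$. This proves that $\lambda(\rho)\le\int Vd\mu+I(\mu)+\Psi(\mu)$.
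\qed

The lower bound needs two more lemmas. The first is an entropy balance. We write $\C(\le x)$ for the cost of the clocks that only involve sites $y\le x$, and $\C(\ge x)$ similarly.

\begin{lemma}\label{entropy}
Fix $c\in(0,1)$, $K<\infty$ and $\e>0$. For each large $k$ there is $n_0$ with the following property. Consider a control without repairs on an interval, of cost at most $K$ and mean current $J$, whose left reservoir has density $c$. Then all but $n_0$ sites $x$ satisfy
\[
|Ef(u_x)-J|\le\e,\qquad\C(\le x)\ge E\,\Gamma(u_x,c)-\e .
\]
If it is the right reservoir that has density $c$, the second inequality is replaced by $\C(\ge x)\ge-E\,\Gamma(u_x,c)-\e$.
\end{lemma}

\pf{}
We take densities and Dirichlet forms with respect to $\nu_c$. Changing the right reservoir changes the left side of (\ref{test}), for $h=\sqrt\phi$, by a bounded amount. So the total Dirichlet form is bounded. Hence, apart from $n_0$ sites $x$, the cost and the Dirichlet form in $[x-k,x+k]$ are as small as we wish. Then $E|\alpha_b-p_b|$ is small there. Also, the whole law is close in total variation to one that is invariant under the permutations of this block.

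Let $m$ be the conditional probability that $\eta(x)=1$, given the sites $y<x$. Under a permutation invariant law, $m$ is the conditional mean of the density of the right half of the block. That density is within $O(k^{-1/2})$ in $L^1$ of the density of the left half, which is known. So $m$ is close to $u_x$. For the same reason, the conditional law of $(\eta(x),\eta(x+1))$ is close to that of two independent Bernoulli variables of mean $m$. This gives the first inequality.

Let $\phi_x$ be the density of $(\eta(y))_{y\le x}$. We write that $\log\phi_x$ has zero mean rate of change. By (\ref{young}), the clocks on the left of $x$ contribute at most $\C(\le x)+\int\LL'\phi_x\,d\nu_c$, where $\LL'$ is their generator. Adding a right reservoir of density $c$ at $x$ would make $\nu_c$ stationary. Computing its contribution, we find
\[
\int\LL'\phi_x\,d\nu_c=-\gamma(c-Em).
\]
A jump from $x$ to $x+1$ changes $\log\phi_x$ by $\theta(c)-\theta(m)$, and the reverse jump by the opposite amount. On $\{\delta\le m\le1-\delta\}$, these jumps contribute the expectation of $f(m)(\theta(c)-\theta(m))$, up to a small error. On the complement, they occur at mean rate $O(\delta)$, again up to a small error. There we use (\ref{young}) in the form
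\[
\alpha_bs\le\omega_b+\alpha_b\log(1/\delta)+\delta p_be^s,
\]
together with $E[\phi_x\circ\sigma_b/\phi_x]\le C$. This bounds their contribution by $C\delta\log(1/\delta)$. Choosing $\delta$ small and then $k$ large gives the second inequality. The last assertion follows by reflection.
\qed

The second lemma shows that far from the origin the flux is dictated by the long time current.

\begin{lemma}\label{far}
Consider a stationary process made of clocks on $\ZZ$ and of a configuration driven by them. Assume that for each finite set $B$ of bonds, the law of the clocks of $B$ on $[0,t]$ has entropy at most $t\sum_B\e_b$ relative to the Poisson law, where $\sum_b\e_b<\infty$. Let $J_\infty=\lim_{t\to\infty}H(0,t)/t$, and let ${\rm Av}$ denote the average over $|x|\le n$. If ${\rm Av}\,Ef(u_x)\to EJ_\infty$ as $n\to\infty$ and then $k\to\infty$, then in the same limit
\[
{\rm Av}\,E|f(u_x)-J_\infty|\to0 .
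\]
\end{lemma}

\pf{}
\step{1} For Poisson clocks, (F3) holds with an exponential bound. To see this, fix $T$, and let $TX_{ij}$ be the largest possible value of
\[
|H(x,(j+1)T)-S_TH(\cdot,jT)(x)|,\qquad iT\le x\le(i+1)T .
\]
The supremum is over the configuration at time $jT$ and over the clocks at distance more than $4T$. Variables with different $j$ are independent. By (F3) and finite speed of propagation, $X_{ij}\to0$ in probability as $T\to\infty$. Also, $TX_{ij}$ is at most $T$ plus the largest number of rings between two neighbors in the block. So $Ee^{sX_{ij}}\to1$ for every $s$.

The map $S_T$ is a contraction for the supremum norm, with range at most $T$. Hence the error after $l$ steps is at most $T\max\sum_jX_{i_jj}$, over $3^l$ paths $(i_j)$. Choosing $s$ and then $T$ large, the error exceeds $\e Tl$ with probability at most $e^{-l}$.

For our process, the clocks at distance at least $\delta n$ from the origin have entropy $o(n)$ during a time $O(n)$. By the entropy inequality, exponentially unlikely events for these clocks have vanishing probability. Let $\bar H$ be a limit in law of $H(nx,nt)/n$, jointly with $J_\infty$, where $H(0,0)=0$. It is Lipschitz, has stationary increments in time, and $\bar H(0,t)=J_\infty t$. Moreover, $\bar H(x,t)=S_{t-s}\bar H(\cdot,s)(x)$ whenever $0<t-s\le|x|/10$. In particular, $\partial_t\bar H=f(u)$ a.e., with $u=-\partial_x\bar H$.

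\step{2} We show that $f(u)=J_\infty$ a.e. By symmetry, we may assume $x>0$. Chaining the local formula along a segment gives
\[
\bar H(x,t)\le\bar H(y,s)+(t-s)f^*\Big(\frac{x-y}{t-s}\Big)\qquad(y\ge0,\ s<t).
\]
Chaining minimizers gives a backward path from $(x,t)$ along which equality holds. It is a straight line, by strict convexity of $f^*$ on $[-\gamma,\gamma]$, and it continues until it meets the axis $x=0$. At a point of differentiability its speed is $f'(u)$. If $u<1/2$, it meets the axis at a time $s$ that minimizes $J_\infty s+(t-s)f^*(x/(t-s))$. Differentiating in $s$ gives $f(u)=J_\infty$.

If $u\ge1/2$, the line continues forever. Two such lines with different slopes cannot meet, since they would form a broken minimizing path. So for a.e.\ $x$, the function $u(x,\cdot)$ is nondecreasing on the set where it is at least $1/2$. Being stationary, it is constant there. Thus the stationary process $\partial_t\bar H(x,\cdot)$ takes at most one value other than $J_\infty$. Its time average is $J_\infty$, because $|\bar H(x,t)-\bar H(0,t)|\le x$. Hence it equals $J_\infty$ a.e., and $u$ does not depend on $t$.

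\step{3} Cut $[-n,n]$ into cells of length $\delta n$, and let $\bar u_x$ be the density of the cell of $x$. By Step 2, ${\rm Av}\,E|f(\bar u_x)-J_\infty|\to0$ as $n\to\infty$ and then $\delta\to0$. As $f$ is quadratic,
\[
\gamma\,{\rm Av}\,E(u_x-\bar u_x)^2={\rm Av}\,Ef(\bar u_x)-{\rm Av}\,Ef(u_x)+o(1).
\]
The right side tends to 0, and the lemma follows.
\qed

\pf{ of Theorem~\ref{one}, lower bound}
We first find nearly optimal strategies whose current is nearly deterministic. We then bound what they pay far away.

\step{1} Fix $m$ large, $\kappa=m^{-2}$ and $\e=m^{-3}$. Let $\bar\jmath$ be the average over $1\le x\le m$ of
\[
p\,\eta(x)(1-\eta(x+1))-q\,\eta(x+1)(1-\eta(x)).
\]
Both $\varphi_2=\sum_{x=1}^{m+1}\eta(x)$ and $\varphi_1=\varphi_2+\bar\jmath$ are potentials. Let
\[
\lambda_\kappa=\lambda\big(\rho,V+\kappa(\varphi_1+\varphi_2)\big)\le\lambda(\rho)+C/m .
\]
Let $X_i$ be the time average of $\varphi_i$ over $[0,T]$, and cut the range of $(X_1,X_2)$ into squares of side $\e$. For $T$ large, one of the squares has an upper corner $(a_1,a_2)$ such that the decreasing functional
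\[
W=e^{-\int_0^TV(\eta_s)ds}\,1_{\{X_1\le a_1,\ X_2\le a_2\}}
\]
has expectation at least $\exp(-T(\lambda_\kappa-\kappa(a_1+a_2)+3\e))$. For the open system on $[-M,M]$ with $M$ large, the same holds with $4\e$.

Weight the stationary open system on $[0,lT]$ by the product of $l$ translates of $W$. By FKG's inequality, the normalizing constant is at least $(EW)^l$, and each one-time marginal is dominated by $\nur$. Under the weighted law the clocks have predictable intensities $\alpha_b$, and the relative entropy is at least $E\int\sum_b\omega_b\,dt$. Average over time and let $l\to\infty$ along a subsequence. We get a stationary process with marginal $\mu_M\prec\nur$, and limiting mean costs $\e^M_b$ such that
\begin{equation}\label{budget}
\int Vd\mu_M+\sum_b\e_b^M\le\lambda_\kappa-\kappa(a_1+a_2)+4\e\le\lambda(\rho)+C/m .
\end{equation}
The mean intensities given the configuration define a control without repairs. It has the same marginal and the same mean current, and costs at most $\e^M_b$.

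Apply Lemma~\ref{repair} to this control and to the potential $V+\kappa(\varphi_1+\varphi_2)$. Comparing with (\ref{budget}), we obtain
\[
\sum_{i=1,2}\Big(a_i-\int\varphi_i\,d\mu_M\Big)\le4\e/\kappa=4/m .
\]
But $X_i\le a_i$ in every block. So the block average of $\bar\jmath$ is within $4/m$ in mean of the constant $J_m=a_1-a_2$. Next, by (\ref{elem}), the mean of $|H(0,t)-H(0,0)-\int_0^t\bar\jmath\,ds|$ is at most $m+C\sqrt t+Ct/\sqrt m$.

Now let $M\to\infty$ along a subsequence. We get a stationary process on $\ZZ$ with marginal $\mu\prec\nur$, costs $\e_b=\lim\e_b^M$, and $E|J_\infty-J_m|\le C/\sqrt m$. It satisfies the hypotheses of Lemma~\ref{far}: the first by convexity and lower semicontinuity of entropy, the second by Lemma~\ref{entropy}. Along a subsequence $J_m\to J\in[0,\gamma/4]$. From now on, $o(1)$ refers to the limits $M,n,k,m\to\infty$, in this order. The control has mean current $J+o(1)$, and
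\begin{equation}\label{conc}
{\rm Av}\,E|f(u_x)-J|=o(1),\qquad{\rm Av}\,E(u_x-\rho)_+=o(1).
\end{equation}
Let $\C_-$ be the limit of the sum of the $\e^M_b$ on the left of $-x$, as $M\to\infty$ and then $x\to\infty$. Define $\C_+$ similarly on the right. By (\ref{budget}) and (\ref{lsc}),
\[
\int Vd\mu+I(\mu)+\C_-+\C_+\le\lambda(\rho)+o(1).
\]
So it suffices to prove that $\Psi(\mu)\le\C_-+\C_++o(1)$.

\step{2} Let $r\le1/2\le c$ be the solutions of $f=J$. Assume first that $c\ge\rho$. By (\ref{conc}), $u_x$ concentrates on $\{r,c\}\cap[0,\rho]$. On this set $\Psi_+=0$ and $\Psi_-=\Gamma(\cdot,\rho)$. Lemma~\ref{entropy} gives the result.

Assume from now on that $c<\rho$. On $\{r,c\}$ we have $\Psi_-=\Gamma(\cdot,c)$ and $\Psi_+=-\Gamma(c,\rho)$. We treat the two sides separately.

\step{3} For the left side, drive a configuration $\eta'\le\eta$ by the clocks of the control, but lower its left reservoir to density $c$. To do so, keep each filling ring with probability $c/\rho$, and add emptying rings at rate $q(\rho-c)$. No cost increases. Take a jointly stationary version. Looking at the right reservoir, we see that the mean current of $\eta'$ is at most that of $\eta$.

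Let $A=\theta(c)-\theta(r)\ge0$ and $\psi=\Gamma(\cdot,c)+Af$. Then $\psi'=f'\cdot(\theta-\theta(r))$. So $\psi$ decreases on $[0,r]$, increases on $[r,1/2]$ and decreases on $[1/2,c]$. Also $\psi(r)\ge\psi(c)$. Therefore $\psi(u')\ge\psi(u)$ whenever $u'\le u$ and $u\in\{r,c\}$. We apply Lemma~\ref{entropy} to $\eta'$, and write ${\rm Av}_-$ for the average over $-n\le x\le-1$. By (\ref{conc}),
\begin{align*}
\C_-&\ge{\rm Av}_-E\big[\psi(u'_x)-Af(u'_x)\big]-o(1)\\
&\ge{\rm Av}_-E\psi(u_x)-AJ-o(1)={\rm Av}_-E\Psi_-(u_x)-o(1).
\end{align*}

\step{4} For the right side, drive $\eta''\ge\eta$ on $[x_0,M]$ by the clocks of the control, with a left reservoir of density 1. That is, site $x_0$ is filled whenever the bond $(x_0-1,x_0)$ rings. The mean current of $\eta''$ is at least $J-o(1)$.

As $M\to\infty$ and then $x_0\to\infty$, the cost of $\eta''$ has upper limit at most $\C_+$, and the costs near $x_0$ vanish. So any limit point of its law seen from $x_0$ is stationary for the half-line system with a full reservoir. Such a law dominates on $[1,N]$ the stationary law with densities $(1,0)$. By (F2), there is $n_1=n_1(k)$ such that $u''_x\ge1/2-o(1)$ in probability, for each fixed $x-x_0\ge n_1$. Among $n_0+1$ consecutive such sites, one satisfies the conclusions of Lemma~\ref{entropy}.

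Let now $A=\theta(\rho)-\theta(c)>0$ and $\psi=-\Gamma(\cdot,\rho)-Af$. Then $\psi'=-f'\cdot(\theta-\theta(c))$, so the minimum of $\psi$ on $[1/2,1]$ is at $c$. Hence
\[
\C_+\ge E\big[\psi(u_x'')+Af(u_x'')\big]-o(1)\ge\psi(c)+AJ-o(1)=-\Gamma(c,\rho)-o(1).
\]
With Step 3, this gives $\Psi(\mu)\le\C_-+\C_++o(1)$. Since $\mu\prec\nur$, the theorem is proved.
\qed

\pf{ of Corollary~\ref{ld}}
The events in the corollary are decreasing. By the correlation inequality used for (\ref{deflam}), the limit exists. Call it $-R(a)$. The same inequality shows that $R$ is convex and nonincreasing, and finite for $a>\min V$. Laplace's method gives $\lambda(\rho,sV)=\inf_a(sa+R(a))$ for $s\ge0$. The function $\inf\{I_\rho(\mu):\int Vd\mu\le a\}$ is also nonincreasing, and it is convex because $I$, $\Psi$ and $\D^+_\rho$ are convex. By the theorems, it has the same transform. So the two functions agree on $(\min V,\infty)$.
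\qed

\section{Example.}\label{example}

Consider the nearest neighbor process on $\ZZ$, and let $\tau$ be the first time a particle is at the origin. Let $\mu\prec\nur$ satisfy $\mu(\eta(0)=1)=0$ and $I(\mu)<\infty$. The rates of Lemma~\ref{flow} carry no current through the origin, hence none through any bond. So the Ces\`aro limit points of the translates of $\mu$, in either direction, are mixtures of $\nu_r$ with $f(r)=0$ and $r\le\rho$. They all equal $\nu_0$, and
\[
\Psi(\mu)=\Psi_-(0)+\Psi_+(0)=\gamma\rho .
\]
The empty configuration has $I=0$. Therefore Theorem~\ref{one} gives
\[
\lambda(\rho)=(p-q)\rho .
\]
For $q=0$ this is the value computed directly in \cite{ac}, where it is also shown that closed rings give the wrong limit 1. In this example the whole rate is paid at infinity.

Finally, the price at infinity need not be monotone in the density. When $1-\rho<r<1/2<\rho$, (\ref{psi2}) gives
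\[
\frac{d}{dr}\Psi(\nu_r)=f'(r)\big(3\theta(r)+\theta(\rho)\big).
\]
Thus, for $\rho>1/2$, the cost of a homogeneous state has a second local minimum, at
\[
\frac r{1-r}=\Big(\frac{1-\rho}\rho\Big)^{1/3}.
\]
A cube root of the same form locates the transition found by de Gier and Essler \cite{ge} in the relaxation rate of the open system.

\end{document}
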